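# The sharp range of the dimension formula for well approximable points on polynomial curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schleischitz proved that the λ-approximable points of a polynomial curve of degree $n$ have Hausdorff dimension $2/(n(1+\lambda))$ once λ exceeds the diameter of the curve, an integer $t\ge1$. For the Veronese curve, Badziahin and Bugeaud extended this to $\lambda\ge (n+4)/(3n)$. We prove that the exact threshold is $(n+2)/(3n)$ for every $n\ge4$ divisible by 2 or 3. For $n>4$ we also determine the dimension on an interval below it. The same holds for every polynomial curve whose degree is divisible by 2 or 3 and is large compared with the number of degrees it omits. For the other Veronese curves of degree at least 5 we improve the known range. We also lower the threshold in Schleischitz's description of the set itself.

## 1. Introduction

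Let $\mathscr C=\{(P_1(x),\dots,P_k(x)):x\in\mathbb R\}$, where $P_j\in\mathbb Q[X]$ and $P_1=X$. Let $\Theta(\xi)$ be the supremum of those λ for which $\max_j\|qP_j(\xi)\|\le q^{-\lambda}$ has infinitely many solutions $q\in\mathbb N$. Put
$$E(\lambda)=\{\xi\in\mathbb R:\Theta(\xi)\ge\lambda\}.$$
This is the set $\Pi_1(\mathscr C\cap\mathscr H^k_\lambda)$ of [S1]. For the Veronese curve $(x,\dots,x^n)$, Θ is the exponent $\lambda_n$.

Invertible rational affine changes of coordinates do not affect Θ, nor does deleting zero coordinates. As in [S1, §2.3], we may therefore assume that $P_j\in\mathbb Z[X]$, with degrees $1=d_1<\dots<d_k=n$. We assume $k\ge2$.

Let $S_d$ be the space of rational polynomials of degree at most $d$, with $S_{-1}=0$. Let $V\subseteq S_n$ be the span of $P_0=1,P_1,\dots,P_k$. We use three invariants:

- the diameter $t=\max_j(d_{j+1}-d_j)$;
- the number $g=n-k$ of omitted degrees, so that $t\le g+1$;
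- the largest integer $e\ge1$ such that $FS_e\subseteq V$ for some polynomial $F\neq0$.

The inclusion $FS_j\subseteq V$ imposes at most $g(j+1)$ linear conditions on $F\in S_{n-j}$. Hence $e\ge\lfloor (n+1)/(g+1)\rfloor-1$. The Veronese curve has $g=0$ and $e=n$.

### Previous results

Budarina, Dickinson and Levesley [BDL] proved
$$\dim E(\lambda)=\frac{2}{n(1+\lambda)}\tag{1.1}$$
for $\lambda>n-1$. The main theorem of Schleischitz [S1] is the identity
$$E(\lambda)=\{\xi:\lambda_1(\xi)\ge n\lambda+n-1\}\tag{1.2}$$
for $\lambda>t$, and so in particular for $\lambda>g+1$. It implies (1.1) by Jarník's theorem. The inclusion ⊇ holds for all $\lambda\ge1/k$ [S1, Lemma 1.2].

For the Veronese curve, Badziahin and Bugeaud [BB, Theorem 2.1] proved (1.1) for $\lambda\ge(n+4)/(3n)$. They also proved [BB, Theorem 2.3]
$$\dim E(\lambda)\ge\delta_n(\lambda):=\frac1{1+\lambda}\max\Big\{\frac2n,\ \frac{3(1-\lambda)}{n-1}\Big\}\qquad(\lambda>1/n).\tag{1.3}$$
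Since $\Theta\ge\lambda_n$, this lower bound holds for every curve of degree $n$. Thus (1.1) fails for $1/n<\lambda<(n+2)/(3n)$.

The dimension is known for all λ for the parabola [BDV, BDL] and, by recent work of Badziahin and Shulga [BS], for the twisted cubic. For Veronese curves it is also known for $1/n\le\lambda\le2/(2n-1)$ [Ba]. To my knowledge, the threshold for (1.1) was not known for any curve of degree $n\ge4$.

### New results

**Theorem A.** *Let $\mathscr C$ be the Veronese curve of degree $n\ge4$.*

*(a) If $n$ is divisible by 2 or 3, then*
$$\dim E(\lambda)=\delta_n(\lambda)\qquad\text{for all }\lambda>\frac{n+8}{5n+4}.$$

*(b) If $\gcd(n,6)=1$, then (1.1) holds for $\lambda\ge\dfrac{n^2+3n+4}{n(3n+1)}$. This bound is smaller than $\dfrac{n+4}{3n}$.*

**Theorem B.** *Suppose that $n\ge28(g+1)$ and $e\ge4g+5$. Both conditions hold for every curve with $n\ge4(g+1)(g+7)$.*

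*(a) If $n$ is divisible by 2 or 3, then $\dim E(\lambda)=\delta_n(\lambda)$ for all $\lambda\ge1/4$.*

*(b) For any $n$, (1.1) holds for $\lambda\ge(n+4+4g)/(3n)$.*

Consequently, in cases A(a) and B(a), with $n>4$ and $\lambda>1/n$,
$$\text{(1.1) holds if and only if }\lambda\ge\frac{n+2}{3n}.$$
For $n=4$ the threshold is again $(n+2)/(3n)=1/2$, but the endpoint is not decided.

**Theorem C.** *For every curve $\mathscr C$, the identity (1.2), and hence (1.1), holds for*
$$\lambda>\min\Big\{\max\Big(1,\frac te\Big),\ 1+\Big\lfloor\frac{2g}{k-1}\Big\rfloor\Big\}.$$

The two terms replace the bounds $t$ and $1+g$ of [S1]. For instance, the range $\lambda>4$ in [S1, Example 2.3] becomes $\lambda>4/3$.

We obtain nothing new for plane curves. When $\gcd(n,6)=1$, we reach the exact threshold only conditionally (Remark 2).

### Method

Following Davenport–Schmidt [DS] and [BB], we attach to each approximation an integer polynomial $A$ that is small at ξ. The critical case is that of a quadratic $A$. The bound in [BB] allows every quadratic up to a certain height. We show instead that the $n$-th power of the ideal class of $A$ must contain an ideal of unusually small norm, and we prove that this is rare.

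For that step we translate by powers of small split primes. This idea comes from work on torsion in class groups [EV, HP, FW, CK]. We combine it with a higher moment estimate (Lemma 4).

Let $w_h(\xi)$ be Mahler's exponent: the supremum of those $w$ for which $0<|A(\xi)|\le H(A)^{-w}$ for infinitely many integer polynomials $A\in S_h$. We use the theorem of Jarník ($h=1$) and Bernik [Be]:
$$\dim\{\xi:w_h(\xi)\ge w\}\le\frac{h+1}{w+1}.\tag{1.4}$$

We also use Blichfeldt's bound. If a symmetric convex body in $\mathbb R^d$ contains $d$ independent points of a lattice, then it contains $O_d(\text{volume}/\text{covolume})$ lattice points. In particular, any planar symmetric convex body contains $O(1+\text{area}/\text{covolume})$ primitive lattice vectors.

Throughout, $H(f)$ is the Euclidean norm of the coefficient vector. We have $H(f_1f_2)\asymp H(f_1)H(f_2)$ for real polynomials of bounded degree. We write $u\sim U$ for $U\le u<2U$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line.

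## 2. The polynomial attached to an approximation

Fix a nonzero $F\in\mathbb Z[X]$ with $FS_e\subseteq V$, and a compact interval $J$ on which $F$ has no zero. Countably many such intervals cover the transcendental numbers. Implied constants may depend on $\mathscr C,F,J,\lambda,\varepsilon$.

A **λ-approximation** to $\xi\in J$ is a linear form $\phi:V\to\mathbb Q$, integer valued on $V_{\mathbb Z}=V\cap\mathbb Z[X]$, such that $q=\phi(1)>0$ and
$$|\phi(f)-qf(\xi)|\le q^{-\lambda}H(f)\qquad(f\in V).$$
If $\Theta(\xi)>\lambda$, such forms exist with $q$ arbitrarily large. Indeed, take the approximations in the definition of Θ for a slightly larger exponent, and multiply them by the index of $\bigoplus\mathbb ZP_j$ in $V_{\mathbb Z}$.

We say that φ **lies on the curve** if $\phi(f)=qf(b/a)$ for some reduced fraction $b/a$ and all $f\in V$. In that case $qP_k(b/a)\in\mathbb Z$. The gcd of $a$ and $a^nP_k(b/a)$ divides the leading coefficient of $P_k$, so $q\gg|a|^n$. Also $|\xi-b/a|\le q^{-1-\lambda}$. Hence, for irrational ξ,
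$$\text{λ-approximations on the curve with }q\to\infty\quad\Longrightarrow\quad\lambda_1(\xi)\ge n\lambda+n-1.\tag{2.1}$$

**Lemma 1.** *Let $W\subseteq S_d$ be a fixed subspace of codimension $c$, and let $1\le h\le(d+1)/2$. Let $\psi:W\to\mathbb Q$ be linear and integer valued on integer polynomials. Suppose that*
$$\psi(f)=q'f(\xi)+O(q^{-\lambda}H(f)),\qquad q'\ll q,\quad \xi\in J.$$
*Put $W'=\{f:fS_{h-1}\subseteq W\}$. Suppose that the pairing $(u,f)\mapsto\psi(uf)$ on $S_{h-1}\times W'$ has rank $h$. Suppose also that ψ vanishes on $W\cap AS_{d-h}$, where $A\in S_h$ is a primitive integer polynomial. Then*
$$H(A)^{d-2h+2-ch}\ll q^{1-(h-1)\lambda}.$$

*Proof.* The right kernel $L$ of the pairing has codimension $h$ in $W'$. It contains $W'\cap AS_{d-2h+1}$, which has codimension at most $h$ in $W'$. So the two spaces are equal. Thus $L=AU$ for a rational subspace $U$, and
$$\dim L=\dim W'-h\ge d-2h+2-ch.$$

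By Gauss's lemma, $L\cap\mathbb Z[X]=A\,(U\cap\mathbb Z[X])$. Multiplication by $A$ stretches every real vector by a factor $\asymp H(A)$, and $U\cap\mathbb Z[X]$ has covolume at least 1. So $L\cap\mathbb Z[X]$ has covolume $\gg H(A)^{\dim L}$.

On the other hand, in fixed integral bases this lattice is the kernel of the integer matrix of the pairing. Its covolume is therefore at most a constant times the largest absolute value of an $h\times h$ minor. The matrix is a matrix of rank at most one with entries $O(q)$, plus a matrix with entries $O(q^{-\lambda})$. By multilinearity, each such minor is $O(q^{1-(h-1)\lambda})$. ∎

**Proposition 2.** *Let $\lambda>\min(1,2/e)$, and let φ be a λ-approximation to $\xi\in J$ with $q$ large. There are an integer $1\le h\le(e+1)/2$ and a primitive integer polynomial $A\in S_h$, of height $H=H(A)$, with the following properties.*

*(a) $|A(\xi)|\ll Hq^{-1-\lambda}$ and $H^{e-2h+2}\ll q^{1-(h-1)\lambda}$.*

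*(b) If $h=1$ and $\lambda>t/e$, then φ lies on the curve.*

*(c) If $\lambda>\max(2,g+1)/e$, then $H\ll q^{1/e}$, the form φ vanishes on $V\cap AS_{n-h}$, and*
$$H^{n-2h+2-gh}\ll q^{1-(h-1)\lambda}.$$

*Proof.* Put $\psi(u)=\phi(Fu)$ for $u\in S_e$. Let $h$ be minimal such that $\psi(AS_{e-h})=0$ for some nonzero $A\in S_h$, and take $A$ primitive.

If $e$ is odd, such an $A$ exists for $h=(e+1)/2$, since there are more unknowns than equations. If $e$ is even, it exists for $h=e/2$. Indeed, the integer $\det(\psi(X^{i+j}))_{0\le i,j\le e/2}$ is $O(q^{1-e\lambda/2})$, and so is zero. Also $h\ge1$, because $\psi(1)=qF(\xi)+o(1)\ne0$.

(a) The first bound follows from $\phi(FA)=0$. By minimality of $h$, the pairing on $S_{h-1}\times S_{e-h+1}$ has rank $h$. Lemma 1 with $W=S_e$ gives the second bound.

(b) Write $A=aX-b$. By (a), $|a|\asymp H\ll q^{1/e}$ and $|\xi-b/a|\ll q^{-1-\lambda}$.

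For $1\le j\le k$, the polynomials $X^lP_i$ with $i<j$ and $0\le l\le t$ take every degree from $0$ to $d_j$. Hence $P_j=\sum_{i<j}c_{ij}P_i$ with fixed $c_{ij}\in S_t$. For a fixed positive integer $C$, the polynomial
$$f_j=Ca^t\Big(P_j-\sum_{i<j}c_{ij}(b/a)P_i\Big)$$
lies in $V_{\mathbb Z}$. It satisfies $H(f_j)\ll H^t$ and $f_j(\xi)\ll H^tq^{-1-\lambda}$. So the integer $\phi(f_j)$ is $O(q^{t/e-\lambda})$, and must vanish. Induction on $j$ gives $\phi(P_j)=qP_j(b/a)$.

(c) Since $\lambda>2/e$, part (a) gives $H\ll q^{1/e}$. The space $\{u\in S_{n-h}:Au\in V\}$ is defined by $g$ linear equations with integer coefficients $O(H)$. By Cramer's rule it is spanned by integer polynomials $u$ with $H(u)\ll H^g$. For these,
$$|\phi(Au)|\le q|A(\xi)u(\xi)|+q^{-\lambda}H(Au)\ll H^{g+1}q^{-\lambda}=o(1).$$
Hence φ vanishes on $V\cap AS_{n-h}$. Now apply Lemma 1 to φ with $W=V$. The pairing has rank $h$ because $W'\supseteq FS_{e-h+1}$. ∎

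### Proof of Theorem C

Rational numbers lie in both sides of (1.2). Irrational algebraic numbers lie in neither, by Roth's theorem. So let ξ be transcendental.

It suffices to show that, for every λ above the stated bound, all λ-approximations to ξ with large $q$ lie on the curve. We may then apply (2.1) with exponents increasing to the given one.

If $\lambda>\max(1,t/e)$, then Proposition 2(a) forces $h=1$, and part (b) applies.

Now put
$$d=2+\Big\lfloor\frac{2g}{k-1}\Big\rfloor=\Big\lfloor\frac{2(n-1)}{k-1}\Big\rfloor,$$
and suppose that $\lambda>d-1$. Let $\mathcal Z\subseteq\mathbb P^k(\mathbb C)$ be the common zero set of the forms of degree $d$ that vanish on the Zariski closure $\overline{\mathscr C}$. We show, by Castelnuovo's classical argument, that $\overline{\mathscr C}$ is a component of $\mathcal Z$.

Let $Y$ be a component containing $\overline{\mathscr C}$. The Hilbert functions satisfy $\mathrm{HF}_Y(d)=\mathrm{HF}_{\overline{\mathscr C}}(d)\le nd+1$. Suppose that $\dim Y\ge2$. A general hyperplane section $Y'$ of $Y$ is then irreducible and spans $\mathbb P^{k-1}$. Hopf's inequality $\dim UU'\ge\dim U+\dim U'-1$, applied in its homogeneous coordinate ring, gives $\mathrm{HF}_{Y'}(i)\ge(k-1)i+1$. Since $\mathrm{HF}_Y(i)-\mathrm{HF}_Y(i-1)\ge\mathrm{HF}_{Y'}(i)$, we get
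$$\mathrm{HF}_Y(d)\ge1+d+(k-1)\frac{d(d+1)}2>nd+1.$$
This is a contradiction, so $Y=\overline{\mathscr C}$.

We finish with the Liouville argument used in [BDL, S2]. Put $\mathbf p=(\phi(P_j))_{0\le j\le k}$. The forms defining $\mathcal Z$ have a basis with integer coefficients. Their values at $\mathbf p$ are integers of size $O(q^{d-1-\lambda})$, so $\mathbf p\in\mathcal Z$ for large $q$.

The other components of $\mathcal Z$ are defined over $\overline{\mathbb Q}$ and do not contain $\overline{\mathscr C}$. They therefore miss the point $(P_j(\xi))_j$. Since $\mathbf p$ tends projectively to that point, it eventually lies on $\overline{\mathscr C}$. As $q\neq0$, this means that φ lies on the curve. ∎

## 3. Powers of ideal classes rarely contain small ideals

Let $D$ range over the positive nonsquare integers congruent to 0 or 1 modulo 4. Let $\mathcal O$ be the order of discriminant $D$ in $K=\mathbb Q(\sqrt D)\subset\mathbb R$. A prime denotes conjugation. Let $\mathcal I$ be the group of invertible fractional $\mathcal O$-ideals. The Arakelov class group is
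$$G=G_D=(\mathcal I\times\mathbb R)\big/\{(\gamma\mathcal O,\log|\gamma/\gamma'|):\gamma\in K^\times\}.$$
We write it additively, with elements $[\mathfrak a,u]$. Let $|\cdot|$ be the Haar measure induced by counting measure times Lebesgue measure.

The identity component of $G$ is a circle whose length is twice the regulator, and so exceeds $1/2$. The component group is $\mathrm{Pic}(\mathcal O)$. Thus $mG$ is a union of components, and its index is $\tau_m(D):=\#\mathrm{Pic}(\mathcal O)[m]$. We have $[mG:lmG]\le\tau_l$, and hence $\tau_{lm}\le\tau_l\tau_m$.

We use three classical bounds:
$$|G|\ll D^{1/2+\varepsilon},\qquad\tau_2(D)\ll D^\varepsilon,\qquad\sum_{D\le\Delta}\tau_3(D)\ll\Delta^{1+\varepsilon}.\tag{3.1}$$
They follow from the class number formula, genus theory and the Davenport–Heilbronn theorem [DH], respectively. The last is usually stated for fundamental discriminants $D_0$. For $D=D_0f^2$, the kernel of $\mathrm{Pic}(\mathcal O)\to\mathrm{Pic}(\mathcal O_K)$ is a quotient of $(\mathcal O_K/f)^\times$. That group needs $O(1)$ generators for each prime dividing $f$. So $\tau_3(D)\ll f^\varepsilon\tau_3(D_0)$, which gives the stated form.

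A **primitive ideal** is an invertible integral ideal that is not divisible by any rational integer greater than 1. A primitive ideal $\mathfrak c$ is **near** $x\in G$ if $x=[\mathfrak c,u]$ for some $|u|\le1$. For $N\ge1$, put
$$\Omega=\{x\in G:\text{some primitive ideal of norm}\le N\text{ is near }x\},$$
$$v_n(D,N)=|\{x\in G:nx\in\Omega\}|.$$

For $n\ge4$ define
$$\rho=\begin{cases}1&n=4,6,8,\\ 2&n=9,\\ (n+2)/4&n\ge10\text{ even},\\ (n+9)/6&n\ge15\text{ odd},\ 3\mid n,\\ (n+1)/2&\gcd(n,6)=1.\end{cases}$$
Note that $\rho\le(n-1)/3$ whenever $\gcd(n,6)>1$.

**Proposition 3.** *For $n\ge4$ and $\Delta,N\ge1$,*
$$\sum_{D\sim\Delta}v_n(D,N)\ll_{n,\varepsilon}\Delta^{3/2+\varepsilon}\min\big(1,N/\sqrt\Delta\big)^{1/\rho}.$$

### Lattices

To $x=[\mathfrak a,w]$ attach the lattice
$$\Lambda_x=\big\{\sqrt{\mathrm N\mathfrak a}\,\big(\exp(w/2)\gamma,\ \exp(-w/2)\gamma'\big):\gamma\in\mathfrak a^{-1}\big\}\subset\mathbb R^2.$$
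It has covolume $\sqrt D$. Changing the representative of $x$ changes only the signs of the coordinates. In any basis of $\Lambda_x$, the product of the two coordinates is a primitive integral binary quadratic form of discriminant $D$.

Suppose that $\mathfrak c$ is near $x$. Then $\mathfrak c=\gamma\mathfrak a$, where γ is a primitive vector of $\mathfrak a^{-1}$ and $\big|w+\log|\gamma/\gamma'|\big|\le1$. The corresponding $z\in\Lambda_x$ has coordinate product $\pm\mathrm N\mathfrak c$, and $|z|^2\le4\,\mathrm N\mathfrak c$. Blichfeldt's bound therefore gives
$$\#\{\mathfrak c\text{ near }x:\mathrm N\mathfrak c\le Y\}\ll1+Y/\sqrt D.\tag{3.2}$$

**Lemma 4.** *Fix integers $m,j\ge1$, and put $R=\sqrt\Delta/N$. Let $M\ge2$ satisfy $M^m\ge R$ and $\Delta\le M^{mj}\le\Delta^2$. For $x\in G_D$, let $r(x)$ count the primes $p\in(M,2M]$ for which some primitive ideal near $x$ has norm divisible by $p^m$ and at most $(2M)^mN$. Put $I_D=\int_{G_D}\binom{r(x)}j\,dx$. Then*
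$$\sum_{D\sim\Delta}I_D\ll_{m,j,\varepsilon}\Delta^{1+\varepsilon}\big(M^{m/2+1}/R\big)^j.$$

*Proof.* **Step 1: passing to forms.** Given $x$, choose a reduced basis $z_1,z_2$ of $\Lambda_x$. Let $f=(f_0,f_1,f_2)$ be the associated form. We have $|z_1|\le|z_2|$, $|z_1||z_2|\asymp\sqrt\Delta$ and $|z_1|^2\ge2|f_0|\ge2$. So $|z_1|^2\asymp\sqrt\Delta/T$ for a power of two $T\in[1,\Delta]$. The form $f$ lies in a box
$$\mathcal B_T:\qquad f_0\ll\sqrt\Delta/T,\quad f_1\ll\sqrt\Delta,\quad f_2\ll\sqrt\Delta\,T.$$

If $r(x)$ counts $p$, then $p^m\mid f(v)$ for a primitive $v=(v_1,v_2)\in\mathbb Z^2$ with $|v_i||z_i|\ll\sqrt{M^mN}$. That is,
$$v_1\ll\sqrt{TM^m/R},\qquad v_2\ll\sqrt{M^m/(TR)}.$$
The set $\mathcal V_T$ of primitive vectors in this rectangle does not depend on $f$. It has $O(M^m/R)$ elements.

The points $x$ that give a particular $f$ lie in a set of measure $O(\log\Delta)$. To see this, choose the representative $(\mathfrak a,w)$ for which $z_1$ corresponds to $\gamma=1$. Then $\mathfrak a^{-1}=\mathbb Z+\mathbb Z\gamma_2$ with $f(-\gamma_2,1)=0$, which leaves at most two choices of $\mathfrak a$. Moreover $2|f_0|\cosh w=|z_1|^2\ll\sqrt\Delta$, so $w\ll\log\Delta$.

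**Step 2: counting forms.** Fix $T$, distinct primes $p_1,\dots,p_j\in(M,2M]$, and vectors $v^{(1)},\dots,v^{(j)}\in\mathcal V_T$. The integral forms with $p_i^m\mid f(v^{(i)})$ for all $i$ make up a lattice $\Gamma\subseteq\mathbb Z^3$. Its index is $U=(p_1\cdots p_j)^m\asymp M^{mj}$.

We claim that the number of primitive forms in $\Gamma\cap\mathcal B_T$ that are irreducible over $\mathbb Q$ is
$$\ll1+\frac{\Delta}{\sqrt U}+\frac{\Delta^{3/2}}U\ll\Delta M^{-mj/2}.\tag{3.3}$$
The second inequality follows from $\Delta\le M^{mj}\le\Delta^2$.

If these forms span at most a line, there are at most two of them. If they span $\mathbb R^3$, Blichfeldt's bound gives $O(\Delta^{3/2}/U)$.

Suppose that they span a plane Π, and let $f,\tilde f$ be a basis of $\Gamma\cap\Pi$. Consider
$$\mathrm{Res}(f,\tilde f)=(f_0\tilde f_2-f_2\tilde f_0)^2-(f_0\tilde f_1-f_1\tilde f_0)(f_1\tilde f_2-f_2\tilde f_1).$$
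It is divisible by $U$, because the two forms have a common primitive zero modulo each $p_i^m$. It is nonzero, because Π contains two nonproportional irreducible forms. Furthermore,
$$\mathrm{Res}(af+b\tilde f,\ cf+d\tilde f)=(ad-bc)^2\,\mathrm{Res}(f,\tilde f).$$
Any two real forms in $\mathcal B_T$ have resultant $O(\Delta^2)$. So, in the coordinates given by $f,\tilde f$, any two points of $\Pi\cap\mathcal B_T$ have determinant $O(\Delta/\sqrt U)$. This region thus has area $O(\Delta/\sqrt U)$, and Blichfeldt's bound completes the proof of (3.3).

**Step 3: summing.** Summing over $T$, the primes and the vectors gives
$$\sum_{D\sim\Delta}I_D\ll(\log\Delta)^2\,M^j\,(M^m/R)^j\,\Delta M^{-mj/2}.\qquad∎$$

### Proof of Proposition 3

Put $R=\sqrt\Delta/N$. Since $v_n\le|G|$, we may assume that Δ is large and $R\ge\Delta^{\varepsilon_0}$, for a fixed but arbitrarily small $\varepsilon_0>0$.

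Put $\sigma_m=|\Omega\cap mG|/|mG|$. Multiplication by $n$ sends normalized Haar measure on $G$ to normalized Haar measure on $nG$. So $v_n=|G|\sigma_n$, and hence
$$v_n\le\tau_n|\Omega|,\qquad v_n\le|G|\,\tau_{n/m}\,\sigma_m\quad(m\mid n).\tag{3.4}$$

**The cases $n=4,6,8,9$.** A primitive ideal of norm $a$ is determined by a solution $b\bmod 2a$ of $b^2\equiv D\pmod{4a}$. There are $O(a^\varepsilon\gcd(a,D)^{1/2})$ such solutions. Summing over $a\le N$ gives $|\Omega|\ll N\Delta^\varepsilon$.

For $n=4,6,8$, the result now follows from (3.1) and the first bound in (3.4). For $n=9$, use
$$v_9\le\min(|G|,\tau_3^2|\Omega|)\le\tau_3\,(|G||\Omega|)^{1/2}.$$

**An inequality for the remaining cases.** Let $m\ge3$, and let $M$ be either $R^{2/(m+1)}$ or $R^{2/(m+3)}$. Then $M^m\ge R$ and $M\le\Delta^{1/(m+1)}$. Let $j$ be minimal with $M^{mj}\ge\Delta$. Then $2\le j\ll_{m,\varepsilon_0}1$ and $M^{mj}\le\Delta^2$, so Lemma 4 applies.

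For distinct odd primes $p_1,p_2$, the character $\big(\frac{\cdot}{p_1p_2}\big)$ sums to zero over a period. Therefore
$$\sum_{1\le l<2\Delta}\Big(\sum_{M<p\le2M}\Big(\frac lp\Big)\Big)^2\ll\Delta M+M^4\ll\Delta M.$$
Call $D\sim\Delta$ *good* if $\big(\frac Dp\big)=1$ for at least a fifth of the primes in $(M,2M]$. Only $O(\log\Delta)$ primes divide $D$. So all but $O(\Delta^{1+\varepsilon}/M)$ discriminants $D\sim\Delta$ are good.

Let $D$ be good, and choose a prime ideal $\mathfrak p$ above each of these split primes. Take $y\in\Omega\cap mG$, and a primitive ideal $\mathfrak c$ of norm at most $N$ near $y$. Unless $p$ is one of the $O(\log\Delta)$ prime factors of $\mathrm N\mathfrak c$, the ideal $\mathfrak p^m\mathfrak c$ is primitive. It is then near $x=y+m[\mathfrak p,0]\in mG$, so $r(x)$ counts $p$. Translation invariance gives
$$\frac1{|mG|}\int_{mG}r(x)\,dx\gg\frac M{\log M}\,\sigma_m.$$
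Since $r\le j+j\binom rj^{1/j}$, Hölder's inequality yields
$$\sigma_m\ll\frac{\Delta^\varepsilon}M\Big(1+\big(I_D/|mG|\big)^{1/j}\Big)\qquad(D\text{ good}).\tag{3.5}$$

**Odd $n=3m\ge15$.** Take $M=R^{2/(m+3)}=R^{1/\rho}$. Lemma 4 gives
$$\sum_{D\sim\Delta} I_D\ll\Delta^{1+\varepsilon}M^{-j/2}\le\Delta^{1+\varepsilon}/M.$$
So, with $O(\Delta^{1+\varepsilon}/M)$ exceptions, $D$ is good and $I_D\le1$. For these $D$, (3.4) and (3.5) give $v_n\ll\tau_3\Delta^{1/2+\varepsilon}/M$. For the exceptions use $v_n\le|G|$. Summing with (3.1) proves the result.

**Even $n\ge10$, or $\gcd(n,6)=1$.** Take $m=n/2$ or $m=n$, respectively, and $M=R^{2/(m+1)}=R^{1/\rho}$. Lemma 4 gives $\sum I_D\ll\Delta^{1+\varepsilon}M^{j/2}$.

We have $M^{j/2}\le\Delta^{1/(m+1)}$. This is clear for $j=2$. For $j\ge3$, the inequality $M^{m(j-1)}<\Delta$ gives $M^{j/2}\le\Delta^{3/(4m)}\le\Delta^{1/(m+1)}$.

Write $\mathbb E=\Delta^{-1}\sum_{D\sim\Delta}$, and put
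$$B=\Delta^{1/(m+1)}\,\mathbb E\,|mG|^{-1}.$$
This quantity does not depend on $N$. Sum (3.5) using Hölder's inequality, and use $\sigma_m\le1$ when $D$ is not good. We obtain
$$\mathbb E\,\sigma_m\ll\Delta^\varepsilon M^{-1}\big(1+B^{1/j}\big).\tag{3.6}$$

Apply this first with $N=1$. Then $M=\Delta^{1/(m+1)}$ and $j=2$. Also $\sigma_m\gg|mG|^{-1}$, since Ω contains the points $[\mathcal O,u]$ with $|u|\le1$. Thus $B\ll\Delta^\varepsilon(1+B^{1/2})$, and so $B\ll\Delta^{2\varepsilon}$.

For general $N$, (3.6) now gives $\mathbb E\,\sigma_m\ll\Delta^\varepsilon/M$. The result follows from (3.4), since $\tau_{n/m}\le\tau_2\ll\Delta^\varepsilon$. ∎

## 4. The contribution of irreducible quadratics

In this section and in Theorem 6, assume that
$$n\ge9g+4,\qquad\lambda>\max(2,g+1)/e.\tag{4.1}$$
Put
$$\nu=n-2-2g,\qquad\theta=\max\Big\{\frac3{n-1},\ \frac1\nu\Big(3-\frac{1+2g}{\rho+2g}\Big)\Big\}.$$
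Then $\theta\le3/\nu$, and
$$\theta=\frac3{n-1}\quad\text{whenever}\quad\rho+2g\le\frac{n-1}3.\tag{4.2}$$

**Proposition 5.** *Let $\lambda<1$. Let $E_2$ be the set of $\xi\in J$ having λ-approximations with $q\to\infty$ for which Proposition 2 gives $h=2$ and an irreducible quadratic $A$. Then*
$$\dim E_2\le\theta\,\frac{1-\lambda}{1+\lambda}.$$

*Proof.* **Step 1: an ideal of small norm.** Write $A=aX^2+bX+c$ with $a>0$, and put $D=b^2-4ac$. Since $h=2$, we have $e\ge3$, and so $H^2\ll q$. Hence
$$(2a\xi+b)^2-D=4aA(\xi)\ll H^2q^{-1-\lambda}=o(1),$$
which forces $D>0$.

Let α be a root of $A$ nearest to ξ. Then $|\xi-\alpha'|\ge\sqrt D/(2a)$, so
$$|\xi-\alpha|\ll HD^{-1/2}q^{-1-\lambda}.\tag{4.3}$$
In particular $\alpha\ll1$ and $H\asymp a(1+|\alpha'|)$.

By Proposition 2(c), φ factors through the surjection $V\to K=\mathbb Q(\alpha)$, $f\mapsto f(\alpha)$. So for some $\beta\in K^\times$,
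$$\phi(f)=\beta f(\alpha)+\beta'f(\alpha'),\qquad\beta+\beta'=q.$$
For $f=X$ and $f=P_k$, (4.3) gives
$$\beta'\big(f(\alpha')-f(\alpha)\big)=\phi(f)-qf(\alpha)\ll HD^{-1/2}q^{-\lambda}.$$
For at least one of these two polynomials,
$$|f(\alpha')-f(\alpha)|\gg|\alpha-\alpha'|(1+|\alpha'|)^{n-1}\asymp\frac{\sqrt D}a\Big(\frac Ha\Big)^{n-1}.$$
Indeed, take $P_k$ if $|\alpha'|$ exceeds a large constant, and $X$ otherwise. Therefore
$$\beta'\ll q^{-\lambda}a^nH^{2-n}/D\ll q,\qquad\beta\ll q.\tag{4.4}$$

The module $\mathfrak a=\mathbb Za+\mathbb Za\alpha$ is a primitive ideal of norm $a$ in the order $\mathcal O$ of discriminant $D$. Put
$$\mathfrak m=a^{-n}\mathfrak a^n=\mathbb Z+\mathbb Z\alpha+\dots+\mathbb Z\alpha^n.$$
Let ι be the index of $\{f(\alpha):f\in V_{\mathbb Z}\}$ in $\mathfrak m$. It divides $[\mathfrak m:\mathbb Z+\mathbb Z\alpha]=a^{n-1}$, and it equals 1 if $g=0$.

Every element of the $\mathcal O$-module $\iota\beta\mathfrak m$ has integer trace. The trace dual of $\mathcal O$ is $D^{-1/2}\mathcal O$. So $\mathfrak b=\iota\beta\sqrt D\,\mathfrak m$ is an invertible integral ideal. By (4.4),
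$$1\le\mathrm N\mathfrak b=\iota^2|\beta\beta'|Da^{-n}\ll\iota^2q^{1-\lambda}H^{2-n}.\tag{4.5}$$
In $G_D$ we have
$$n[\mathfrak a,0]=[\mathfrak b,\log|\beta/\beta'|],\qquad\log|\beta/\beta'|\ll\log q.\tag{4.6}$$
The last bound follows from (4.4) and (4.5). Dividing $\mathfrak b$ by a rational integer, we may take it to be primitive.

**Step 2: counting with Proposition 3.** Let $Q,H,\Delta,Y$ now be powers of two. Let $\mathcal N$ be the number of pairs $(A,\alpha)$ arising above with
$$q\sim Q,\qquad H(A)\sim H,\qquad D\sim\Delta,\qquad\iota\sim Y.$$
Assume $\mathcal N>0$. Then all the parameters are at most $Q^{O(1)}$. Put
$$Z=Q^{1-\lambda},\qquad y=H/\sqrt\Delta\gg1,\qquad\kappa=\min(1,ZH^{1-n}).$$
Proposition 2(c) gives $H\ll Z^{1/\nu}$. By (4.5), $\mathrm N\mathfrak b\le N:=CY^2ZH^{2-n}$ for a constant $C$.

Fix $D$. The ideal $\mathfrak a$ determines $a$, and it determines α up to sign and integer translation. Since α is bounded, each $\mathfrak a$ comes from $O(1)$ pairs.

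Each $\mathfrak a$ is near every point of the arc $\{[\mathfrak a,u]:|u|\le1/(2n)\}$, which has measure $1/n$. By (4.6), all these arcs lie in
$$\bigcup_{l\in\mathbb Z,\ |l|\ll\log Q}\{x:nx\in\Omega+[\mathcal O,l]\}.$$
Each set in this union is the translate of $\{x:nx\in\Omega\}$ by $[\mathcal O,l/n]$. By (3.2), no point lies in more than $O(y)$ arcs. So the number of ideals $\mathfrak a$ is $O(y\,v_n(D,N)\log Q)$.

Now sum over $D$ using Proposition 3. We have $y\Delta^{3/2}=H^3y^{-2}$, $\min(1,N/\sqrt\Delta)\ll yY^2\kappa$ and $\rho\ge1$. Hence
$$\mathcal N\ll Q^\varepsilon H^3y^{-1}(Y^2\kappa)^{1/\rho}.\tag{4.7}$$

**Step 3: a large index is rare.** Suppose $g\ge1$. We claim that
$$\mathcal N\ll Q^\varepsilon H^3Y^{-1/g}.\tag{4.8}$$

By Gauss's lemma, ι is the index of the subgroup generated by $A,XA,\dots,X^{n-2}A$ in $(S_n\cap\mathbb Z[X])/V_{\mathbb Z}\cong\mathbb Z^g$. So ι is the gcd of the $g\times g$ minors of a fixed matrix of integral linear forms in $a,b,c$. In particular $\iota\ll H^g$.

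At $(a,b,c)=(0,1,0)$ this matrix has rank $g$, because $V$ and $X,\dots,X^{n-1}$ together span $S_n$. Thus some minor $\Phi(a,b,c)$ has a nonzero coefficient $\Phi_0$ of $b^g$.

Fix $a$ and $c$. There are $O(H^\varepsilon)$ choices for the divisor ι of $a^{n-1}$. For each prime $p\mid\iota$, factor $\Phi=\Phi_0\prod_{i=1}^g(b-b_i)$ over $\overline{\mathbb Q}_p$. Since $\iota\mid\Phi(a,b,c)$, some $i$ satisfies
$$\mathrm{ord}_p(b-b_i)\ge(\mathrm{ord}_p\iota-\mathrm{ord}_p\Phi_0)/g.$$
There are at most $g$ choices of $i$ for each $p$. So $b$ lies in $O(H^\varepsilon)$ residue classes modulo an integer $\gg\iota^{1/g}$. Since $\iota^{1/g}\ll H$, this leaves $O(H^{1+\varepsilon}Y^{-1/g})$ values of $b$. This proves (4.8).

**Step 4: the covering.** Put $\eta=\rho/(\rho+2g)$. Take the geometric mean of (4.7) and (4.8) with weights η and $1-\eta$. If $g=0$, use (4.7) alone, with $Y=1$. In both cases
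$$\mathcal N\ll Q^\varepsilon y^{-\eta}H^3\kappa^{1/(\rho+2g)}.$$

The function $H^3\kappa^{1/(\rho+2g)}$ increases up to $H=Z^{1/(n-1)}$ and is monotone after that point. Its values at $H=Z^{1/(n-1)}$ and at $H=Z^{1/\nu}$ are $Z$ raised to the two exponents in the definition of θ. Hence
$$\mathcal N\ll Q^\varepsilon y^{-\eta}Z^\theta.$$

We have $\theta\le\eta$. For $n=4$ both equal 1. Otherwise (4.1) gives $n\ge8g+5$, so $\theta\le3/\nu\le1/(1+2g)\le\eta$.

Take any $s$ with $\theta(1-\lambda)/(1+\lambda)<s\le\eta$. By (4.3), the relevant points ξ lie in $\mathcal N$ intervals of length $O(yQ^{-1-\lambda})$. For each $Q$ there are $O(\log^3Q)$ choices of $H,\Delta,Y$. The sum of the $s$-th powers of all these lengths is therefore
$$\ll Q^{\varepsilon+\theta(1-\lambda)-s(1+\lambda)}.$$
For small ε this is summable over powers of two $Q$. The Hausdorff–Cantelli lemma gives $\dim E_2\le s$. ∎

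## 5. Proofs of Theorems A and B

**Theorem 6.** *Assume (4.1). For $3\le h\le(e+1)/2$ put*
$$u_h(\lambda)=\frac{(h+1)(1-(h-1)\lambda)}{\nu_h},\qquad\nu_h=\max(e,\,n-gh)-2h+2.$$
*Then*
$$(1+\lambda)\dim E(\lambda)\le\max\Big\{\frac2n,\ \theta(1-\lambda),\ \max_hu_h(\lambda)\Big\}.$$

*Proof.* The right side is continuous in λ, and (4.1) is an open condition on λ. So it suffices to prove the bound for the set of transcendental $\xi\in J$ that have λ-approximations with $q\to\infty$.

For each such ξ, one of the four cases below occurs in Proposition 2 along a sequence $q\to\infty$, with $h$ fixed. Along that sequence $H(A)\to\infty$, because ξ is transcendental. In particular $(h-1)\lambda<1$.

*Case $h=1$.* Since $t\le g+1$, the approximations lie on the curve. By (2.1) and Jarník's theorem, these ξ form a set of dimension at most $2/(n(1+\lambda))$.

*Case $h=2$, with $A$ an irreducible quadratic.* Apply Proposition 5.

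*Case $h=2$, with $A=A_1A_2$ for integer polynomials $A_i\in S_1$.* Put $v=\nu(1+\lambda)/(1-\lambda)$. Proposition 2 gives
$$\prod_{i=1}^2\frac{|A_i(\xi)|}{H(A_i)}\ll q^{-1-\lambda}\ll\prod_{i=1}^2H(A_i)^{-v}.$$
If $w_1(\xi)+1<v_0<v$, the left side is $\gg_\xi\prod_i H(A_i)^{-v_0}$, which is impossible. So $w_1(\xi)+1\ge v$, and by (1.4) the dimension is at most $2/v$. This suffices, since $n\ge6g+4$ gives $2/\nu\le3/(n-1)\le\theta$.

*Case $h\ge3$.* Proposition 2 gives
$$w_h(\xi)+1\ge\frac{\nu_h(1+\lambda)}{1-(h-1)\lambda}.$$
By (1.4), the dimension is at most $u_h(\lambda)/(1+\lambda)$. ∎

For $\lambda\ge1$, only the term $2/n$ is positive. For $\lambda<1$, the ratio $u_h(\lambda)/(1-\lambda)$ is decreasing. So if
$$u_h(\lambda)\le\frac{3(1-\lambda)}{n-1}\qquad\text{for all }3\le h\le(e+1)/2\tag{5.1}$$
holds at one value $\lambda_0<1$, it holds on $[\lambda_0,1)$.

**Proof of Theorem A.** Here $g=0$ and $e=n$. Put $\lambda_0=(n+8)/(5n+4)$. Since $\lambda_0\ge2/n$, condition (4.1) holds for $\lambda>\lambda_0$.

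Evaluate (5.1) at $\lambda_0$ and multiply by $5n+4$. The right side becomes 12. For $h=3,4,5$ the left side becomes
$$12,\qquad\frac{10(n-10)}{n-6},\qquad\frac{6(n-28)}{n-8},$$
and for $h\ge6$ it is negative. The denominators are positive whenever the corresponding $h$ is in range. So (5.1) holds on $[\lambda_0,1)$.

If $\gcd(n,6)>1$, then $\theta=3/(n-1)$ by (4.2). Theorem 6 and (1.3) give part (a).

If $\gcd(n,6)=1$, then
$$\theta=\frac{3n+1}{(n+1)(n-2)}.$$
The inequality $\theta(1-\lambda)\le2/n$ is equivalent to $\lambda\ge(n^2+3n+4)/(n(3n+1))$. This number exceeds $\lambda_0$, so part (b) follows. ∎

**Proof of Theorem B.** The hypotheses imply (4.1) for $\lambda\ge1/4$; when $g=0$, note that $e=n\ge28$. We have
$$u_3(1/4)\le\frac2{n-4-3g},\qquad u_4(1/4)\le\frac5{4(n-6-4g)},\qquad u_h(1/4)\le0\quad(h\ge5).$$
Since $n\ge28(g+1)$, these are all at most $9/(4(n-1))$. So (5.1) holds on $[1/4,1)$.

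If $\gcd(n,6)>1$, then
$$\rho+2g\le\frac{n+2}4+2g\le\frac{n-1}3.$$
Part (a) follows from (4.2), Theorem 6 and (1.3).

For any $n$ we have $\theta\le3/(n-2-2g)$. Hence $\theta(1-\lambda)\le2/n$ when $\lambda\ge(n+4+4g)/(3n)$. This proves part (b). ∎

**Remark 1 (level sets).** In the ranges of Theorems A(a) and B(a), the set $\{\xi:\Theta(\xi)=\lambda\}$ also has dimension $\delta_n(\lambda)$.

Indeed, $E(\lambda)$ contains the transcendental numbers with $w_1+1\ge n(1+\lambda)$. For $\lambda<1$ it also contains those with $w_2+1\ge(n-1)(1+\lambda)/(1-\lambda)$ [BB, Theorem 3.1]. For $w>h$, the set $\{w_h\ge w\}$ has infinite Hausdorff measure in dimension $(h+1)/(w+1)$ [Bu]. On the other hand, $\delta_n$ is strictly decreasing, so each $E(\lambda+1/i)$ has measure zero in dimension $\delta_n(\lambda)$. Removing these countably many sets proves the claim.

In particular, for $n\ge4$ with $\gcd(n,6)>1$, the exponent $\lambda_n$ takes every real value greater than $(n+8)/(5n+4)$.

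**Remark 2 (the remaining degrees).** Suppose that $\sum_{D\le\Delta}\tau_n(D)\ll\Delta^{1+\varepsilon}$, as the torsion conjecture for class groups predicts. Then the first bound in (3.4) gives Proposition 3 with $\rho=1$. The conclusions of Theorems A(a) and B(a) would then hold for that $n$ too.
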